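\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nntheorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{nnexample}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HC}{\mathbf{HCobord}}
\newcommand{\Cobord}{\mathbf{Cobord}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\title[The Homotopy Cobordism Category]{The Homotopy Cobordism Category in Every Dimension and for Every Target Space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

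\begin{abstract}
We characterize the category $\HC(n,X)$ of $(n+1)$-dimensional cobordisms mapped into $X$ by a universal property, for every $n\geq1$ and every space $X$. The generators are diffeomorphisms, homotopies and surgeries, and there are three families of relations. For $n=1$ and $X$ connected, the category is the free symmetric monoidal category on a Frobenius object graded by the loop group of $X$. We then show that, although $\HC(n,X)$ depends only on the $(n+1)$-type of $X$, there is no $n\geq1$ for which it always determines that type. Among simply connected spaces it does so exactly when $n=1$.
\end{abstract}
\maketitle

\section*{Introduction.}

Homotopy quantum field theories (HQFT's) are topological field theories for manifolds that carry a map into a fixed space $X$. In dimension $1+1$ they were classified by V.~Turaev \cite{Tu} for aspherical $X$, and by M.~Brightwell and P.~Turner \cite{BT} for simply connected $X$. G.~Rodrigues \cite{R} described them in all dimensions as the symmetric monoidal functors on a category $\HC(n,X)$, which he showed to depend only on the $(n+1)$-type of $X$. His main theorem identifies $\HC(1,K(G,2))$ with the free symmetric monoidal category with duals on a $G$-Frobenius object.

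Later work relaxed either the condition on $X$ or the condition on $n$. For $n=1$, T.~Porter and V.~Turaev \cite{PT} classified, up to isomorphism, the linear ``formal'' HQFT's over a crossed module. M.~Staic and V.~Turaev \cite{ST} extracted a twisted Frobenius algebra from an HQFT with any target, as a step towards a classification. P.~Gro{\ss}kopf \cite{Gr} treated $1$-types, with values in any symmetric monoidal category. For $X$ a point and any $n$, A.~Juh\'asz \cite{J} presented the cobordism category by diffeomorphisms and surgeries. A partial version of his presentation for $n=2$ and $X=K(G,1)$ is used in \cite{CGHP}, and a refinement for surfaces in \cite{HSS}.

Here we remove both conditions. We give a universal property of $\HC(n,X)$ for all $n\geq1$ and all $X$, modelled on the presentation of Juh\'asz.

It is also suggested in \cite{R} that $\HC(n,X)$ be used as a homotopy invariant of $X$. The best one could hope for is that it be a complete invariant of the $(n+1)$-type, as it is in the case solved there. We show that this is false for every $n\geq1$, and false among simply connected spaces for every $n\geq2$. In particular, spaces with inequivalent $k$-invariants can have the same HQFT's.

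\smallskip
The first section contains the definitions and the universal property, Theorem \ref{thm:main}. Its proof, which uses Cerf theory, occupies the appendix. In the second section we turn it into algebra for $n=1$ (Theorem \ref{thm:frob}). For linear theories this special case is close to \cite{PT}. In the third section we construct different $(n+1)$-types with equivalent categories (Theorem \ref{thm:pairs}).

\section{Homotopy cobordisms and surgery systems.}

We fix $n\geq1$ and write $d=n+1$. Manifolds are smooth, compact and oriented, and diffeomorphisms preserve orientations. Composition is written from right to left, and associativity and unit constraints are suppressed. Let $X$ be any space.

\begin{definition}
An \emph{$X$-manifold} is a closed $n$-manifold $M$ with a continuous map $g:M\to X$. An \emph{$X$-cobordism} $(M,g)\to(M',g')$ is a cobordism $W$ from $M$ to $M'$ with a map $F:W\to X$ extending $g$ and $g'$. The category $\HC(n,X)$ has the $X$-manifolds as objects. Its morphisms are $X$-cobordisms, up to diffeomorphism and homotopy relative to the boundary. It is symmetric monoidal under disjoint union, and an \emph{HQFT} is a symmetric monoidal functor on it.
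\end{definition}

For connected $X$ this is equivalent to the category of \cite{R}. The base points used there can be respected after a homotopy, and the diffeomorphisms adjoined there are equal to cylinders \cite[Proposition 1.3]{R}. When $X$ is a point we write $\Cobord(n)$.

\begin{definition}
An \emph{$X$-isomorphism} $(M,g)\to(M',g')$ is a pair $(\psi,H)$, where $\psi:M\to M'$ is a diffeomorphism and $H$ is a homotopy from $g$ to $g'\psi$. Taken up to continuous deformation of the pair, these are the arrows of a symmetric monoidal groupoid $\Man(n,X)$. We omit $H$ when it is constant.
\end{definition}

Mapping cylinders give a functor $\Man(n,X)\to\HC(n,X)$.

\smallskip
Let $0\leq k\leq d$. A \emph{framed sphere of index $k$} in $M$ is the germ along $S^{k-1}\times0$ of an embedding $e:S^{k-1}\times\R^{d-k}\to M$, oriented so that a $k$-handle with its standard orientation can be attached along it. Its \emph{core} is $e(S^{k-1}\times0)$, which is empty if $k=0$. The surgered manifold $M(e)$ is the union of $M\setminus\mathrm{core}$ and a neighbourhood of the \emph{belt} $0\times S^{d-k-1}$ in $\R^k\times S^{d-k-1}$. Here $e(u,rw)$ is identified with $(ru,w)$ for unit vectors $u,w$ and small $r>0$.

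\begin{definition}
A \emph{surgery datum} $(M,g,e,x)$ is an $X$-manifold, a framed sphere in it, and a point $x\in X$ such that $g$ is constantly $x$ near the core. We write $g(e):M(e)\to X$ for the map equal to $g$ off the core and to $x$ near the belt.

An \emph{isomorphism} $(M,g,e,x)\to(M',g',e',x')$ consists of a pair $(\psi,H)$ as above, an element $R\in S(O(k)\times O(d-k))$ with $\psi e=e'R$, and a path $x_t$ from $x$ to $x'$ such that $H_t$ is constantly $x_t$ on a fixed neighbourhood of the core. It induces an $X$-isomorphism $(\psi(e),H(e))$ of the surgered manifolds, given by $(\psi,H)$ off the core and by $(R,x_t)$ near the belt.
\end{definition}

A surgery datum has a \emph{trace} $(M,g)\to(M(e),g(e))$, for which we use Milnor's model \cite[Theorem 3.12]{M}. On $\R^k\times\R^{d-k}$ consider the form $Q(y,z)=-|y|^2+|z|^2$ and the vector field $(-y,z)$. Off the axes, its flow lines are labelled by
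\[
(u,w,r)=(y/|y|,\ z/|z|,\ |y||z|).
\]
The trace is the union of $(M\setminus\mathrm{core})\times[-1,1]$ and $\{|Q|\leq1,\ |y||z|<\delta\}$, for small $\delta$, where $(e(u,rw),t)$ is identified with the point of the flow line $(u,w,r)$ at which $Q=t$. It maps to $X$ by $g$ on the first piece and by $x$ on the second.

We also need one cancelling pair of handles for each $0\leq k\leq n$. Fix Cerf's standard birth model $\ell_k:D^n\times[-1,1]\to[-1,1]$ (see \cite[Chapter III]{Ce} or \cite{L}). This function equals the height near the boundary, is invariant under a reflection of $D^n$, and has two critical points, of indices $k$ and $k+1$. Fix Morse charts and a gradient-like field for it that is vertical near the boundary. The flow gives a framed sphere $b_k$ of index $k$ in $D^n$, a framed sphere $b'_k$ of index $k+1$ in $D^n(b_k)$, and a diffeomorphism
\[
\chi_k:D^n(b_k)(b_k')\longrightarrow D^n
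\]
which is the identity near $\partial D^n$. These can be planted in any ball of an $X$-manifold on which the map to $X$ is constant.

\begin{definition}
An \emph{$X$-surgery system} in a category $\A$ is a functor $V:\Man(n,X)\to\A$ together with an arrow
\[
s_e:V(M,g)\longrightarrow V(M(e),g(e))
\]
for each surgery datum, subject to the following relations.
\begin{enumerate}
\item[(S1)] For every isomorphism of surgery data, $s_{e'}V(\psi,H)=V(\psi(e),H(e))\,s_e$.
\item[(S2)] For two surgery data on $(M,g)$ with disjoint cores, $s_{e'}s_e=s_es_{e'}$, where $M(e)(e')$ is identified with $M(e')(e)$.
\item[(S3)] For every oriented ball $D^n\subset M$ on which $g$ is constant, $V(\chi_k)s_{b'_k}s_{b_k}=1$.
\end{enumerate}
When $\A$ is symmetric monoidal, the system is \emph{monoidal} if $V$ is symmetric monoidal and the arrow of a surgery in the first summand of $M\amalg N$ is $s_e\otimes1$. A morphism of (monoidal) systems is a (monoidal) natural transformation that commutes with every $s_e$.
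\end{definition}

\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $X$ be any space. Restriction to mapping cylinders and traces is an isomorphism from the category of functors $\HC(n,X)\to\A$ to the category of $X$-surgery systems in $\A$. Under it, HQFT's correspond to monoidal systems.

Thus $\HC(n,X)$ is the free symmetric monoidal category on a monoidal $X$-surgery system.
\end{theorem}

\begin{remark}
For $X$ a point this is the presentation of \cite{J}, whose relation reversing a framed sphere is a case of (S1). The statement in \cite{J} compares handle decompositions of diffeomorphic cobordisms without recording the diffeomorphism. Since diffeomorphisms of $W$ can act nontrivially on homotopy classes of maps $W\to X$, we cannot simply quote it. The appendix therefore follows the strategy of \cite{J} on a fixed $W$, keeping track of the map.
\end{remark}

\section{HQFT's in dimension $2$ with arbitrary target space.}

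Let $X$ be connected, and let $\Gamma$ be a topological group with $B\Gamma$ weakly equivalent to $X$, for instance the realization of Kan's loop group. Only the fundamental groupoid of $\Gamma$, with its multiplication, enters below. This is the $2$-group that encodes $\pi_1X$, $\pi_2X$ and the first $k$-invariant.

\begin{definition}
Let $\A$ be symmetric monoidal, with unit $I$ and symmetry $\sigma$. A \emph{$\Gamma$-Frobenius object} in $\A$ is a functor $g\mapsto V_g$ on the fundamental groupoid of $\Gamma$, with arrows $\eta:I\to V_1$ and $\varepsilon:V_1\to I$, and arrows
\[
\varphi_h:V_g\to V_{hgh^{-1}},\qquad \mu_{g,h}:V_g\otimes V_h\to V_{gh},\qquad \Delta_{g,h}:V_{gh}\to V_g\otimes V_h
\]
that are natural for paths in $g$ and in $h$. The axioms are as follows.
\begin{enumerate}
\item[(F1)] $\varphi_1=1$, $\varphi_h\varphi_l=\varphi_{hl}$, and $\varphi_g=1$ on $V_g$. Each $\varphi_h$ commutes with $\mu,\Delta,\eta,\varepsilon$.
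\item[(F2)] $\mu$ is associative with unit $\eta$, $\Delta$ is coassociative with counit $\varepsilon$, and
\[
\Delta_{ab,c}\,\mu_{a,bc}=(\mu_{a,b}\otimes1)(1\otimes\Delta_{b,c}),\qquad
\Delta_{a,bc}\,\mu_{ab,c}=(1\otimes\mu_{b,c})(\Delta_{a,b}\otimes1).
\]
\item[(F3)] $\varphi_a\,\mu_{b,a}\,\sigma=\mu_{a,b}$ and $\sigma\Delta_{b,a}=\Delta_{a,b}\,\varphi_a$.
\item[(F4)] As arrows $V_{abc}\to V_{acb}$,
\[
\mu_{a,cb}\,(1\otimes\varphi_{b^{-1}})\,\Delta_{a,bc}=\mu_{ab,\,b^{-1}cb}\,(1\otimes\varphi_{b^{-1}})\,\Delta_{ab,c}.
\]
\end{enumerate}
A morphism is a natural transformation that commutes with all these arrows.
\end{definition}

Duals need not be assumed, since (F2) makes $V_{g^{-1}}$ dual to $V_g$.

\begin{nnexample}
For $X=K(G,2)$ take $\Gamma$ to be a connected abelian group of type $K(G,1)$. Naturality forces $\varphi_h=1$ and reduces (F4) to the trivial case $a=b=c=1$. What remains is a commutative Frobenius object on which $G$ acts by module maps, as in \cite[Theorem 2.3]{R}. For discrete $\Gamma$ we obtain a form of the crossed algebras of \cite{Tu}, with (F4) in the place of the trace axiom.
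\end{nnexample}

\begin{theorem}\label{thm:frob}
For every symmetric monoidal category $\A$, the category of HQFT's $\HC(1,X)\to\A$ is equivalent to the category of $\Gamma$-Frobenius objects in $\A$. That is, $\HC(1,X)$ is the free symmetric monoidal category on a $\Gamma$-Frobenius object.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.8]{R} we may assume $X=B\Gamma$. We translate the data and relations of a monoidal surgery system.

The space of maps from a finite graph to $B\Gamma$ is the homotopy quotient of $\Gamma^{\text{edges}}$ by the gauge group $\Gamma^{\text{vertices}}$. A functor on its fundamental groupoid is therefore a functor on that of $\Gamma^{\text{edges}}$, with an action of the gauge transformations which is natural for paths. For a circle with one vertex this gives the $V_g$, the $\varphi_h$ and the first two equations of (F1).

On a circle with edges labelled $a,b$, moving the base point across the first edge is $\varphi_{a^{-1}}:V_{ab}\to V_{ba}$. Since $\mathrm{Diff}(S^1)\simeq SO(2)$, the diffeomorphisms add no arrows and impose one relation, that a full rotation is the identity. This says that $\varphi_g=1$ on $V_g$. As $\Man(1,X)$ is the free symmetric monoidal groupoid on its connected objects, we have accounted for $V$.

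By monoidality it is enough to consider surgeries with connected trace. In index $0$ or $2$ such a datum amounts to a point of $X$. We get $\eta$ and $\varepsilon$, and (S1) says that they commute with the $\varphi_h$.

In index $1$, collapsing the core turns $M$ into a figure eight with loops $a,b$. The manifolds $M$ and $M(e)$ are its two oriented resolutions, namely the pair of circles $a,b$ and the single circle $ab$. We get $\mu_{a,b}$ and $\Delta_{a,b}$. The diffeomorphisms of $M$ that fix $e$ are isotopic to the identity through such diffeomorphisms, so (S1) has two kinds of instances. Homotopies give naturality for paths and commutation with the $\varphi_h$. The nontrivial element of $S(O(1)\times O(1))$ exchanges the loops and gives (F3).

Relation (S3) for $k=0$ creates a constant circle and merges it with $M$. For $k=1$ it splits off a constant circle and caps it. These are the unit and counit laws, whose two sides are equivalent by (F3).

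Relation (S2) follows from monoidality unless both surgeries have index $1$ and lie in one component of their joint trace. Discard the other components and collapse the two cores. We obtain a connected directed graph with two vertices $p,q$, each having two incoming and two outgoing edges. By gauge invariance we may label one edge between $p$ and $q$ by $1$. There are two such graphs.

The first has loops $a$ at $p$ and $c$ at $q$, an edge $b$ from $p$ to $q$, and the edge $1$ from $q$ to $p$. According as both, neither, or exactly one of the loops is a component of $M$, relation (S2) is associativity, coassociativity, or one of the two displayed equations in (F2).

The second has edges $1,b$ from $p$ to $q$ and edges $a,c$ from $q$ to $p$. Suppose that $M$ is one circle, say $abc$. Splitting at $p$ and then merging at $q$ gives the left side of (F4). The other order gives
\[
\varphi_{b^{-1}}\,\mu_{ba,c}\,(\varphi_{a^{-1}}\otimes1)\,\Delta_{ab,c},
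\]
which is the right side of (F4) by (F1). Suppose instead that $M$ consists of two circles, say $a$ and $bc$. Then (S2) reads
\[
\Delta_{ab,c}\,\mu_{a,bc}=(\varphi_{b^{-1}}\otimes1)\,\sigma\,\Delta_{c,ba}\,\varphi_{a^{-1}}\,\mu_{a,cb}\,(1\otimes\varphi_{b^{-1}}).
\]
On the right, substitute in turn
\begin{align*}
\varphi_{a^{-1}}\mu_{a,cb}&=\mu_{cb,a}\sigma, & \Delta_{c,ba}\mu_{cb,a}&=(1\otimes\mu_{b,a})(\Delta_{c,b}\otimes1),\\
\Delta_{c,b}\varphi_{b^{-1}}&=\sigma\Delta_{b,c}, & \varphi_{b^{-1}}\mu_{b,a}&=\mu_{a,b}\sigma .
\end{align*}
The result is $(\mu_{a,b}\otimes1)(1\otimes\Delta_{b,c})$, so this relation follows from (F1)--(F3).

Hence monoidal surgery systems are equivalent to $\Gamma$-Frobenius objects, and Theorem \ref{thm:main} applies.
\end{proof}

\section{What $\HC(n,X)$ remembers of $X$.}

For functors induced by maps, the invariance theorem of \cite{R} has a converse.

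\begin{proposition}\label{prop:maps}
A map $\Psi:X\to Y$ of path-connected spaces induces an equivalence $\HC(n,X)\to\HC(n,Y)$ if and only if it is an isomorphism on $\pi_i$ for all $i\leq n+1$.
\end{proposition}

\begin{proof}
Sufficiency is \cite[Theorem 1.8]{R}. For necessity let $1\leq i\leq d$, and view $W=D^i\times S^{d-i}$ as a cobordism $\emptyset\to\partial W$ with constant boundary map. An element $\alpha$ of $\pi_i$ gives a map $\alpha\circ\mathrm{pr}$ on $W$, from which $\alpha$ is recovered by restriction to $D^i\times\mathrm{pt}$.

If $\alpha\in\pi_iY$, fullness lifts $\alpha\circ\mathrm{pr}$ to $X$ up to homotopy relative to $\partial W$, so $\Psi$ is onto on $\pi_i$. If $\alpha\in\pi_iX$ and $\Psi\alpha=0$, faithfulness shows that $\alpha\circ\mathrm{pr}$ defines the same morphism as the constant map. Diffeomorphisms fix the constant map, so $\alpha=0$.
\end{proof}

There are, however, equivalences that come from no map.

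\begin{theorem}\label{thm:pairs}
For every $n\geq1$ there are connected CW-complexes $X$ and $Y$, with finite homotopy groups and different $(n+1)$-types, and a symmetric monoidal equivalence
\[
\HC(n,X)\simeq\HC(n,Y)
\]
compatible with the forgetful functors to $\Cobord(n)$. For $n\geq2$ the spaces can be taken simply connected. For $n\geq4$ there is also such a pair of $(n-4)$-connected spaces.
\end{theorem}

The spaces $X$ and $Y$ are the homotopy fibres of the classes $\kappa,\kappa'\in H^{n+2}(B_0;A)$ in the following table. The letters $x,y,\iota$ denote the fundamental classes of the factors, $\beta$ is the Bockstein, and $Q_1$ is the Milnor primitive of degree $5$.
\[
\begin{array}{llllll}
 & & B_0 & A & \kappa & \kappa'\\ \hline
\text{(I)} & n=1 & K(\Z/3,1)^2 & \Z/3 & x\beta x+y\beta y & \kappa+x\beta y-y\beta x\\
\text{(II)} & n=2 & K(\Z/2,2)^2 & \Z/2 & xy & x^2+xy+y^2\\
\text{(III)} & n\geq3 & K(\Z/2,2)\times K(\Z/2,n) & \Z/2 & xy & xy+\Sq^2y\\
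\text{(IV)} & n\geq4 & K(\Z/3,n-3) & \Z/3 & 0 & Q_1\iota
\end{array}
\]

In each case the $(n+1)$-types differ. In (I), the basis $x\beta x,x\beta y,y\beta x,y\beta y$ identifies $H^3(B_0;A)$, equivariantly, with the bilinear forms on $(\Z/3)^2$. The form $\kappa$ is symmetric and $\kappa'$ is not. In (II), composition with the Hopf map, $\pi_2\to\pi_3$, is nonzero on one element for $X$ and on three for $Y$. In (III), composition with the Hopf map, $\pi_n\to\pi_{n+1}$, is zero for $X$ and nonzero for $Y$. In (IV) the $k$-invariant of $Y$ is nonzero.

\smallskip
To compare the categories we use tangential structures \cite{GMTW}. A space $B$ over $BSO(d)$ defines a category $\Cob(B)$ of cobordisms with a lift of the Gauss map to $B$, again up to diffeomorphism and homotopy relative to the boundary. We take its objects to be finite lists of connected manifolds. Equivalences over $BSO(d)$ induce equivalences over $\Cobord(n)$, and $\Cob(X\times BSO(d))\simeq\HC(n,X)$.

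Let $K(A,d+1)$ be a topological abelian group, let $\kappa,\kappa':B\to K(A,d+1)$ be maps, and put $c=\kappa'-\kappa$. Write $B_\kappa$ for the homotopy fibre of $\kappa$. A $B_\kappa$-structure on a manifold is a $B$-structure together with a null-homotopy of the pull-back of $\kappa$, which we call a \emph{$\kappa$-trivialization}.

On a connected $B$-cobordism $W$, every $\kappa$-trivialization of the boundary extends. The homotopy classes of extensions form a torsor under $H^d(W,\partial W;A)=A$. An equivalence of $B$-cobordisms, that is, a diffeomorphism and a homotopy of structures relative to the boundary, transports these classes. Different classes may therefore define the same morphism of $\Cob(B_\kappa)$. We call $W$ \emph{$\kappa$-rigid} if, for every boundary trivialization, all extensions define the same morphism.

\begin{lemma}\label{lem:add}
Let $\U$ be a class of connected $B$-cobordisms, closed under equivalence, with the following properties.
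\begin{enumerate}
\item[(i)] Every connected cobordism outside $\U$ is $\kappa$-rigid and $\kappa'$-rigid.
\item[(ii)] If a composite lies in $\U$, so does every component of its two factors.
\item[(iii)] There are $c$-trivializations $t_M$ of the connected $B$-manifolds, and homotopy classes $t_W$ of extensions of them to each $W\in\U$, which are preserved by equivalences and by all gluings whose result lies in $\U$.
\end{enumerate}
Then $\Cob(B_\kappa)$ and $\Cob(B_{\kappa'})$ are isomorphic symmetric monoidal categories over $\Cob(B)$.
\end{lemma}

\begin{proof}
We define a functor one component at a time. On a connected object, add $t_M$ to the $\kappa$-trivialization. On a connected cobordism $W\in\U$, add $t_W$; this is well defined by (iii). Over a connected $W\notin\U$ there is, by (i), exactly one morphism between given objects in either category, and we send one to the other.

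Preservation of composition can be checked on each component of a composite. It follows from (ii) and (iii) if the component lies in $\U$, and from (i) otherwise. Subtracting $t$ gives an inverse on objects and morphisms, so identities are preserved as well. Disjoint unions and symmetries are preserved because the definition is componentwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Put $B=B_0\times BSO(d)$, so that $\Cob(B_\kappa)\simeq\HC(n,X)$ and $\Cob(B_{\kappa'})\simeq\HC(n,Y)$. We apply Lemma \ref{lem:add}.

\smallskip
\emph{Case} (I). Put $\pi=(\Z/3)^2$, and let $\U$ consist of the connected surfaces with trivial holonomy in $\pi$. Property (ii) is clear.

For (i), suppose that $F:W\to X$ has nontrivial holonomy. Then some embedded circle in the interior of $W$ has holonomy $g\neq0$. After a homotopy, $F(s,t)=\gamma(s)$ on an annulus $\R/\Z\times[0,1]$ around it. The cube of the Dehn twist changes this map to $\gamma(s+3t)$. Since $3g=0$, the two maps have the same projection to $B\pi$ up to homotopy relative to the boundary of the annulus. So they differ by an element $\alpha\in A$.

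Suppose that $\alpha=0$. Then the loop $t\mapsto\gamma(\,\cdot+3t)$ is null-homotopic in the free loop space of $X$, so $(s,t)\mapsto\gamma(s+3t)$ extends over $S^1\times D^2$. Glue this solid torus, by $(s,t)\mapsto(s+3t,t)$, to a second one mapped by $\gamma\circ\mathrm{pr}$. We obtain a map to $X$ from a lens space $L$ with $\pi_1L=\Z/3$, which sends a generator to $g$. Hence $\kappa$ vanishes on $L$.

But $H^3(B\langle g\rangle;\Z/3)\to H^3(L;\Z/3)$ is an isomorphism, and for $g=(i,j)$ the class $\kappa$ restricts to $i^2+j^2\neq0$ times a generator. So $\alpha\neq0$. As $\alpha$ generates $A$ and does not change the morphism, $W$ is $\kappa$-rigid. The class $\kappa'$ has the same restrictions to cyclic subgroups, so the argument also applies to $Y$.

For (iii), let $P$ be the space of null-homotopies of the pull-back of $c$ to the contractible space $E\pi$. Then $P\simeq K(A,2)$, and deck transformations act on $P$. A lift $\lambda$ to $E\pi$ of the structure map of a manifold, together with a map $T$ from the manifold to $P$, gives the $c$-trivialization $w\mapsto T(w)(\lambda(w))$. On a circle with trivial holonomy, define $t_M$ by some lift and some constant $T$. On other circles choose $t_M$ arbitrarily.

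Given $W\in\U$, choose a lift. With respect to it, each boundary trivialization is given by a constant in $P$. Let $\widehat W$ be the closed surface obtained by collapsing each boundary circle to a point. The maps $\widehat W\to P$ with these values at these points are classified, up to relative homotopy, by the image of $[\widehat W]$ in $H_2(P)=A$. Let $t_W$ come from the class with image zero.

This does not depend on the lift, since deck transformations act on $P$ by homeomorphisms. It is preserved by equivalences, since homotopies lift. It is preserved by gluings with result in $\U$, since one lift then serves for all pieces and their fundamental classes add.

\smallskip
\emph{Cases} (II)--(IV). In (II) and (III) we first alter $\kappa$ by a self-equivalence of $B$ over $BSO(d)$, which does not change $\Cob(B_\kappa)$ up to equivalence. In (II) we add $w_2$ to both $x$ and $y$, and in (III) we add it to $x$. We then have
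\begin{align*}
\text{(II)}&&\kappa&=(x+w_2)(y+w_2), & c&=\Sq^2z+w_2z+w_2^2, & z&=x+y,\\
\text{(III)}&&\kappa&=(x+w_2)y, & c&=\Sq^2z+w_2z, & z&=y.
\end{align*}
In these cases let $\U$ consist of the connected $W$ for which $z=0$ in $H^n(W;\Z/2)$. In (IV) let $\U$ consist of all connected cobordisms. Property (ii) is again clear.

For (i), suppose that $z\neq0$ on $W$. By Poincar\'e duality there is $u\in H^1(W,\partial W;\Z/2)$ with $\langle uz,[W]\rangle=1$. Let $t$ generate $H^1(S^1,\mathrm{pt};\Z/2)$. On $W\times S^1$, add $u\times t$ to $x$ and $y$ in (II), and to $x$ in (III). This defines a loop of $B$-structures on $W$, constant on the boundary.

Since $(u\times t)^2=0$, both $\kappa$ and $\kappa'$ change by $(u\times t)z$. Transport around the loop changes a trivialization by the integral of this class over $W\times S^1$, which is the nonzero element of $A$. So $W$ is rigid for both.

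For (iii), let $\Bord(B)$ be the symmetric monoidal $(\infty,1)$-category of $B$-cobordisms, with homotopy category $\Cob(B)$. Let $MT$ be the Thom spectrum over $B$ of minus the universal $d$-plane bundle, with Thom class $U$ in degree $-d$. We use the following result (\cite{GMTW}; for the monoidal structure, \cite{N,SP}): the Pontryagin--Thom construction is a symmetric monoidal functor $\Bord(B)\to\Omega^\infty\Sigma MT$, natural in $B$.

A class $a\in H^j(B;A)$ gives a map of spectra $aU:\Sigma MT\to\Sigma^{j-n}HA$, and hence a symmetric monoidal functor
\[
I_a:\Bord(B)\longrightarrow K(A,j-n),
\]
which is integration of $a$. Its target is a point if $j<n$. For $j=n$ the target is the discrete group $A$, and $I_a(M)=\langle a,[M]\rangle$.

Modulo $2$, the total square of $U$ is $(1+w_2+\dots+w_d)^{-1}U$. Thus $\Sq^1U=0$ and $\Sq^2U=w_2U$, and for $d=3$ also $\Sq^4U=w_2^2U$. Modulo $3$ we have $Q_1U=0$, because $H^*(BSO(d);\Z/3)$ lies in even degrees. The Cartan formula and the derivation property of $Q_1$ give
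\[
cU=\begin{cases}\Sq^2(zU)+\Sq^4U&\text{in (II)},\\ \Sq^2(zU)&\text{in (III)},\\ Q_1(\iota U)&\text{in (IV)}.\end{cases}
\]
So $I_c$ is a sum of functors that factor, by infinite loop maps, through $I_z$, $I_1$ or $I_\iota$. The last two have a point as target.

Call an object \emph{even} if $z$ evaluates to zero on each of its components; in (IV) call every object even. On the full subcategory of even objects $I_z$ is zero. Therefore $I_c$ is null-homotopic there, as a symmetric monoidal functor. Note that the cobordisms in $\U$ have even boundary.

Now pull back to the even part of $\Bord(B_c)$. Here $I_c$ has a second null-homotopy, because $c$ is canonically null on $B_c$. The difference of the two is a symmetric monoidal functor to $\Omega K(A,2)=K(A,1)$. This is an ordinary groupoid, so the functor factors through the even part of $\Cob(B_c)$. Since the objects form a free monoid, we may take it to be strict monoidal.

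We have thus attached an element $\delta\in A$ to every $B_c$-cobordism between even objects. It is invariant under equivalence, additive under gluing and disjoint union, and zero on symmetries. Changing the $c$-trivialization of a connected $W$ by $\alpha\in H^d(W,\partial W;A)=A$ does not affect the first null-homotopy, and changes the second by the integral of $\alpha$. So it changes $\delta$ by $\pm\alpha$.

Choose the $t_M$ arbitrarily, and for $W\in\U$ let $t_W$ be the unique extension with $\delta=0$. Invariance and additivity of $\delta$ give (iii).
\end{proof}

\begin{corollary}
The symmetric monoidal category $\HC(n,X)$ is a complete invariant of simply connected $(n+1)$-types if and only if $n=1$. It is not a complete invariant of connected $(n+1)$-types for any $n\geq1$.
\end{corollary}

\begin{proof}
Only the positive statement remains. Let $n=1$ and let $X$ be simply connected. Invertible surfaces are unions of cylinders. So the circle is, up to isomorphism, the only object that is neither the unit nor a product of two non-units. Its automorphism group is $\pi_2X$ by \cite[Section 2]{R}, and this group determines the $2$-type.
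\end{proof}

\begin{remark}
Some ingredients of these examples are familiar. The cancellation of $\Sq^2z$ against $w_2z$, up to a sign for exchanging odd objects, underlies the fermionic theories of \cite{GK}. In (II) and (III) that sign disappears because cobordisms with an odd boundary component are rigid. Case (IV) is a variant of Thom's obstruction to representing homology classes by manifolds \cite{Th}. The use of $MT$ to study extensions of cobordism categories follows \cite{SP}.
\end{remark}

\section{Conclusions.}

The universal property of $\HC(1,K(G,2))$ extends to all dimensions and all targets. In dimension $1+1$ it is algebraic. In higher dimensions its generators are indexed by closed $n$-manifolds, as they already are for a point.

The completeness of the invariant does not extend. Among simply connected spaces it holds only for $n=1$, and in high dimensions it fails even among $(n-4)$-connected spaces. We have not determined, for each $n$, the least connectivity that rules out the pairs of Theorem \ref{thm:pairs}.

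\section*{Appendix: Proof of Theorem \ref{thm:main}}

Let $(V,s)$ be an $X$-surgery system in $\A$. We attach an arrow of $\A$ to an $X$-cobordism $(W,F)$ by means of a Morse function, and then remove the choices.

\smallskip
\textbf{Step 1: Slabs.}

A function $f:W\to[a,b]$ is \emph{excellent} if $a$ and $b$ are regular values whose preimages are the incoming and outgoing boundaries, and its critical points are nondegenerate with distinct values. A \emph{Morse datum} $D$ consists of:
\begin{itemize}
\item an excellent function $f$;
\item the germ of an oriented chart at each critical point $p$, in which $f=f(p)+Q$;
\item a vector field $v$ equal to $(-y,z)$ in these charts, with $vf>0$ off the critical points.
\end{itemize}
A \emph{slab} is the part of $W$ between two regular levels. If a slab has no critical point, the flow identifies it with a product, and $F$ defines an $X$-isomorphism from its bottom to its top. We assign to the slab the image of this under $V$.

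A slab $E$ with one critical point is \emph{elementary}. The flow lines $(u,w,r)$ of the chart meet the bottom $M$ of $E$ in a framed sphere $e$. The flow gives a diffeomorphism $\chi$ from $M(e)$ to the top, and identifies $E$ with the trace of $e$ \cite[Theorem 3.13]{M}.

Say that $F$ is \emph{flat} on $E$ if it is constant along the flow lines in $E$ and constant near the critical point. In that case $F$ defines a surgery datum, and $(E,F)$ is its trace followed by $\chi$. We assign to it the arrow $V(\chi)s_e$.

\smallskip
\textbf{Step 2: The arrow of a Morse datum.}

Choose disjoint elementary slabs $E_i$ in the interior of $W$, one for each critical point. For small $\delta$, let $N_i\subset E_i$ be the union of the stable and unstable discs and the flow lines with $r\leq\delta$. It is contractible. Let $q:W\to\overline W$ collapse each $N_i$ to a point, and each remaining flow line of each $E_i$ to a point.

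The slab $E_i$ is the union of $N_i$ and a product $M^\circ\times[0,1]$ along $\partial M^\circ\times[0,1]$. The map $q$ takes these three spaces by homotopy equivalences to a point, $M^\circ$ and $\partial M^\circ$. By the gluing lemma, $q$ is a homotopy equivalence on $E_i$, and hence on $W$. It does not alter a collar of $\partial W$, so it induces a bijection on homotopy classes of maps to $X$ relative to $\partial W$.

The maps that are flat on all $E_i$ are those that factor through $q$ for some $\delta$. So $F$ is homotopic to such a map, and two such representatives are homotopic through maps that factor through a single $q$.

For a flat representative, let $Z(D,F)$ be the composite of the arrows of the $E_i$ and of the slabs between them. A homotopy through flat maps gives an $X$-isomorphism at each cutting level, and hence a square for each slab. The square commutes by (S1) for an elementary slab. For the other slabs it already commutes in $\Man(n,X)$. As the homotopy is constant on $\partial W$, the composite does not change.

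Thinning a flat elementary slab only introduces diffeomorphisms given by the flow, so by (S1) it does not change the composite either. Any two choices of the $E_i$ have a common thinning. Therefore $Z(D,F)$ depends only on $D$ and the homotopy class of $F$. For the same reason it can be computed from flat elementary slabs that touch each other.

If $\Phi:W'\to W$ is a diffeomorphism relative to the boundary, (S1) applied slab by slab gives $Z(\Phi^*D,F\Phi)=Z(D,F)$. In particular,
\begin{equation}\tag{$*$}
Z(\Phi^*D,F)=Z(D,F)\quad\text{if $\Phi$ is isotopic to the identity relative to $\partial W$.}
\end{equation}

\smallskip
\textbf{Step 3: Changing the charts and the vector field.}

Consider two data with the same $f$. At a critical point their charts differ by an orientation-preserving germ $\gamma$ with $Q\gamma=Q$. The germs $\gamma(t\,\cdot)/t$ preserve $Q$ and join $\gamma$ to its derivative. The derivative can be joined, inside $SO(k,d-k)$, to an element $R$ of $S(O(k)\times O(d-k))$.

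This path of germs is generated by a time-dependent vector field that annihilates $f$. Multiplying the field by a bump function gives an isotopy of $W$ that preserves $f$. By $(*)$ we may thus assume that the charts differ by $R$, and by (S1) that they are equal.

The two vector fields $v_0,v_1$ now agree near the critical points. Take the $E_i$ so thin, and $\delta$ so small, that they agree near the $N_i$. The flows of $v_t=(1-t)v_0+tv_1$ define a level-preserving isotopy of each $E_i$. It is the identity on the bottom and near $N_i$, and it carries the flow lines of $v_0$ to those of $v_t$. Extend it to a level-preserving isotopy of $W$ relative to $\partial W$.

By $(*)$ we may then assume that $v_0$ and $v_1$ have the same flow lines in the $E_i$. On the remaining slabs, $v_t$ deforms the $X$-isomorphisms continuously. So $Z(D,F)$ depends only on $f$ and $F$.

\smallskip
\textbf{Step 4: Changing the function.}

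We use Cerf's description of generic paths of functions, with births in standard form (\cite[Chapters I--III]{Ce}; see also \cite{L} and \cite[Section 2]{J}).

\begin{nntheorem}[Cerf]
Any two excellent functions on $W$ are related by finitely many of the following changes and their inverses.
\begin{enumerate}
\item[(a)] Replace $f$ by $hf\Phi$. Here $\Phi$ is isotopic to the identity relative to $\partial W$, and $h$ is an increasing diffeomorphism of $\R$ that is a translation near each critical value.
\item[(b)] Replace $f_0-\epsilon\rho$ by $f_0+\epsilon\rho$, for small $\epsilon>0$. Here $f_0$ is excellent except that two critical points $p,p'$ have the same value, and $\rho$ is a bump function supported near $p$ and equal to $1$ near $p$.
\item[(c)] Given an oriented embedding $j:D^n\times[-1,1]\to\mathrm{int}\,W$ with $fj(m,t)=c+t$, where $[c-1,c+1]$ contains no critical value, replace $f$ on its image by $(c+\ell_k)j^{-1}$.
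\end{enumerate}
\end{nntheorem}

Change (a) expresses a path of excellent functions. In (c) the embedding can be taken oriented because $\ell_k$ is invariant under a reflection.

Under (a), the map $h$ preserves the levels, the charts and the vector field, and $\Phi$ is covered by $(*)$.

Under (b), one choice of charts and vector field serves for $f_0$ and both of its perturbations. No flow line joins $p$ and $p'$, since $f_0(p)=f_0(p')$. So in a slab of $f_0$ containing only these two critical points, and containing the support of $\rho$, they define framed spheres $e,e'$ with disjoint cores.

By the collapsing argument of Step 2, we may take $F$ constant along the flow lines of this slab and near $p$ and $p'$. For either perturbation, the slab is then a union of two flat elementary slabs. By (S1) its arrow is $s_{e'}s_e$ for one perturbation and $s_es_{e'}$ for the other, followed in both cases by the same flow identification. These agree by (S2).

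Under (c), choose $v$ for $f$ to be vertical on the image of $j$. By the collapsing argument, we may take $F$ constant on this image and constant along the flow lines of $f^{-1}[c-1,c+1]$. The arrow of this slab is then $V(\psi)$, where $\psi$ is given by the flow.

For the new function, use the fixed charts and vector field of the model inside the image of $j$. The slab becomes a union of two flat elementary slabs, with arrow $V(\psi)V(\chi_k)s_{b_k'}s_{b_k}$. This equals $V(\psi)$ by (S3).

\smallskip
\textbf{Step 5: The universal property.}

We now have an arrow $Z(W,F)$ that is invariant under diffeomorphism and homotopy relative to the boundary. Morse data on composable cobordisms can be stacked, so $Z$ is a functor. By construction it restricts to $V$ on mapping cylinders and to $s$ on traces. It is the only such functor, since every $X$-cobordism is a composite of the slabs of Step 2.

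Conversely, mapping cylinders and traces satisfy the three relations in $\HC(n,X)$. For (S1), the pair $(\psi,R)$ induces a diffeomorphism of traces, and $H$ induces a homotopy of their maps to $X$. The two sides of (S2) are decompositions of the trace of the simultaneous surgery. The left side of (S3) is a decomposition of the identity cylinder, as in (c). So every functor restricts to a surgery system, and the two constructions are inverse to each other.

A family of arrows is natural for all $X$-cobordisms exactly when it is natural for mapping cylinders and traces. Applied to transformations, this gives the isomorphism of categories.

Finally, apply the same observation to the structure maps $V(M)\otimes V(N)\to V(M\amalg N)$ of a symmetric monoidal $V$. They are natural for cobordisms in the first variable exactly when the system is monoidal, and naturality in the second variable then follows by symmetry. Hence HQFT's correspond to monoidal systems. \qed

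\end{document}
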